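\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{On the Structure of Critical Cosymplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Co-K\"ahler metrics are critical points of the Chern--Hamilton energy of a compact cosymplectic manifold. In dimension three, the only other critical points live on mapping tori of hyperbolic toral automorphisms. We solve the problem in every dimension. A critical metric exists if and only if the Reeb flow is the quotient, by a compact group, of a locally trivial bundle of diagonalizable homogeneous flows on a solvmanifold. It follows that the flow is the suspension of a symplectomorphism, and that the critical energy can be read off from the fundamental group and the cohomology classes of the structure. As an application, we prove the cosymplectic Goldberg conjecture for manifolds with K\"ahler leaves.
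\end{abstract}

\maketitle

{\small\textbf{MSC classification [2020]}: Primary 53D15; Secondary 53C25, 37C85, 37D30.}

{\small\textbf{Key words and phrases}: cosymplectic manifolds, Chern--Hamilton energy, mapping tori, solvmanifolds.}

\section{Recollections on Critical Metrics}\label{sec:reco}

Li \cite{Li} identified compact co-K\"ahler manifolds with mapping tori of Hermitian isometries, and Bazzoni and Oprea \cite{BO} deduced that they are finitely covered by products. This splitting comes from the Reeb field being Killing, so that its flow closes up to a torus. On a general cosymplectic manifold\footnote{We follow the terminology of \cite{Li}. A cosymplectic manifold with a compatible metric is also called \emph{almost co-K\"ahler} or \emph{almost cosymplectic}.} no compatible metric has this property. One asks instead for the metric that comes closest, as Chern and Hamilton \cite{CH} did for contact $3$-manifolds (see \cite{Ho,MPS} for the answer there). Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{DGMP} introduced the cosymplectic problem and solved it in dimension three.

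Here we solve it in all dimensions (Theorem~\ref{thm:main}). The torus of \cite{BO} is replaced by a solvable group, and this group controls the fundamental group (Theorem~\ref{thm:spec}) and the Ricci curvature (Theorem~\ref{thm:goldberg}). Everything is smooth, and $M$ is always compact, connected and without boundary.\\

A \emph{cosymplectic structure} on $M^{2n+1}$ consists of a closed $1$-form $\eta$ and a closed $2$-form $\omega$ for which $\eta\wedge\omega^n$ is a volume form. The \emph{Reeb field} $\xi$ is defined by $\eta(\xi)=1$ and $\imath_\xi\omega=0$. Its flow $\phi_t$ preserves both forms. A metric $g$ is \emph{compatible} if there is a $(1,1)$-tensor $J$ with
$$J^2=-I+\eta\otimes\xi,\qquad \omega(X,Y)=g(JX,Y),\qquad \eta=g(\xi,\cdot).$$
Define a symmetric tensor $A$ by $L_\xi g=2g(A\,\cdot,\cdot)$.

\begin{defn}
A compatible metric is {\bf critical} if it is a critical point, among compatible metrics, of the Chern--Hamilton energy
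$$\cE(g)=\int_M|L_\xi g|^2\,\eta\wedge\omega^n=4\int_M\tr (A^2)\,\eta\wedge\omega^n.$$
\end{defn}

An equivalent form of the following Euler--Lagrange equation appears in \cite{DGMP}. We include the short derivation.

\begin{lem}\label{lem:EL}
For any compatible metric, $A$ and $L_\xi A$ are symmetric, annihilate $\xi$ and anticommute with $J$. The metric is critical if and only if $L_\xi A=0$.
\end{lem}

\begin{proof}
The variations of $g$ through compatible metrics are $\dot g=g(B\,\cdot,\cdot)$, where $B$ is symmetric, $B\xi=0$ and $\omega(B\,\cdot,\cdot)+\omega(\cdot,B\,\cdot)=0$. Given the first two conditions, the third says that $BJ=-JB$. The metrics $\phi_t^*g$ are compatible, so $A$ satisfies all three. The last two pass to $L_\xi A$ by differentiation, and so does the first, since in matrix notation $L_\xi(gA)=2gA^2+g\,L_\xi A$.

From $2A=g^{-1}L_\xi g$ we get $2\dot A=2[A,B]+L_\xi B$. Integration by parts gives
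$$\dot\cE=-4\int_M\tr(B\,L_\xi A)\,\eta\wedge\omega^n,$$
and we may take $B=L_\xi A$.
\end{proof}

Metrics with $A=0$ are called \emph{K-cosymplectic} \cite{BG}; they include the co-K\"ahler ones. The known classification is the following.

\begin{thm}[{\cite[Theorem 1]{DGMP}}]\label{thm:dim3}
A compact cosymplectic $3$-manifold with a critical metric is co-K\"ahler or is the suspension of a hyperbolic automorphism of $T^2$. In both cases the metric minimizes $\cE$.
\end{thm}

In dimension three, a critical metric with $A\neq0$ has Anosov Reeb flow, and the proof uses Ghys's classification of Anosov flows with smooth splitting. In higher dimensions $\ker A$ can be large, and $M$ need not be locally homogeneous, so a different argument is needed. The closest dynamical results are the theorem of Benoist and Labourie \cite{BL} on Anosov symplectomorphisms with smooth splitting, and the classification of partially hyperbolic diffeomorphisms with constant derivative in dimension three \cite{CPR,AM}. We will not use them.

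\section{Adapted Metrics and Frames}\label{sec:adapted}

Let $\xi$ be any vector field on $M$, with flow $\phi_t$. For any metric $g$, define $A$ as above.

\begin{defn}
The metric $g$ is {\bf adapted} to the flow if there is a smooth, invariant, orthogonal splitting $TM=\bigoplus E_\mu$, indexed by finitely many real numbers, with $|d\phi_t(v)|=e^{\mu t}|v|$ for $v\in E_\mu$.
\end{defn}

\begin{lem}\label{lem:const}
A metric is adapted if and only if $L_\xi A=0$.
\end{lem}

\begin{proof}
If $g$ is adapted, then $A$ is multiplication by $\mu$ on $E_\mu$, so it is invariant. Conversely, let $L_\xi A=0$. Then $g_t=\phi_t^*g$ satisfies $\dot g_t=2g_tA$, so $g_t=ge^{2tA}$. We must show that the eigenvalues of $A$ are constant on $M$.

The total volume $\int e^{t\tr A}\,d\mathrm{vol}_g$ does not depend on $t$. Differentiating twice, we find $\tr A=0$, so $\det g_t=\det g$. In coordinates, the divergence of a $g$-symmetric $(1,1)$-tensor $S$ is
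$$(\operatorname{div}_gS)_j=\frac{\partial_i\big(\sqrt{\det g}\;S^i_j\big)}{\sqrt{\det g}}-\frac12\tr\big(Sg^{-1}\partial_jg\big).$$
Apply this to $g_t$ and $S=A^k$. Since $\tr(A^ke^{-2tA}\partial_je^{2tA})=2t\tr(A^k\partial_jA)$, the $1$-form $\theta=\operatorname{div}_gA^k$ satisfies
$$\phi_t^*\theta=\operatorname{div}_{g_t}A^k=\theta-\frac{t}{k+1}\,d\tr(A^{k+1}).$$
On an eigenvector of $A$, the left side is bounded for $t\ge0$ or for $t\le0$. Hence $d\tr(A^{k+1})=0$ for all $k$.
\end{proof}

For Reeb flows, compatibility can be arranged afterwards.

\begin{prop}\label{prop:adapted}
A cosymplectic manifold has a critical metric if and only if its Reeb flow has an adapted metric. Every critical metric minimizes $\cE$.
\end{prop}

\begin{proof}
A critical metric is adapted by Lemmas~\ref{lem:EL} and~\ref{lem:const}. Let $g_0$ be any adapted metric. Since $\xi$, $\eta$ and $\omega$ are invariant and bounded, $\xi$ lies in $E_0$, $\eta$ vanishes on $E_\mu$ for $\mu\ne0$, and $\omega(E_\lambda,E_\mu)=0$ for $\lambda+\mu\neq0$. Thus $\omega$ identifies $E_{-\mu}$ with $E_\mu^*$ for $\mu>0$, and is nondegenerate on $E_0\cap\ker\eta$.

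For $\mu>0$, put $g_0$ on $E_\mu$ and the dual metric on $E_{-\mu}$. On $E_0\cap\ker\eta$, put the metric obtained from $g_0$ and $\omega$ by polar decomposition. On $\RR\xi$, put $\eta\otimes\eta$. The orthogonal sum is compatible and adapted, hence critical.

Now let $g$ be critical and $g'$ compatible. The inner products on $T_xM$ form a symmetric space of nonpositive curvature, with line element $\tr\big((g^{-1}\dot g)^2\big)$. In it, $(\phi_t^*g)_x$ is a minimizing geodesic whose speed $c=|L_\xi g|$ does not depend on $x$. The path $(\phi_t^*g')_x$ has speed $|L_\xi g'|_{g'}(\phi_tx)$ and stays within a uniform distance $C$ of the first one. Therefore
$$ct\le 2C+\int_0^t|L_\xi g'|_{g'}(\phi_sx)\,ds.$$
Integrate over $M$, divide by $t$ and let $t\to\infty$. The Cauchy--Schwarz inequality then gives $\cE(g)\le\cE(g')$.
\end{proof}

We return to an arbitrary flow with an adapted metric $g$. It preserves a connection, similar to the one introduced by Kanai \cite{Ka} for geodesic flows. Write $X_\mu$ for the component of $X$ in $E_\mu$, and $g_\mu(X,Y)=g(X_\mu,Y_\mu)$. For sections $Y,Z$ of $E_\mu$, set
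\begin{align*}
2g_\mu(\nabla_XY,Z)={}&Xg_\mu(Y,Z)+Yg_\mu(X,Z)-Zg_\mu(X,Y)\\
&+g_\mu([X,Y],Z)-g_\mu([X,Z],Y)-g_\mu([Y,Z],X).
\end{align*}
This differs from the Koszul formula for $g$ by $g([Y,Z],X-X_\mu)$, which is tensorial and skew in $Y,Z$. So $\nabla$ is a metric connection on $E_\mu$. It is invariant because $\phi_t^*g_\mu=e^{2\mu t}g_\mu$.

Let $m=\dim M$, and let $A_0$ be the diagonal matrix of eigenvalues of $A$. Let $Q$ be a component of the bundle of orthonormal frames $q\colon\RR^m\to T_xM$ with $Aq=qA_0$. This is a principal bundle over $M$ with compact group $G$. The formula
$$\hat\phi_t(q)=d\phi_t\circ q\circ e^{-tA_0}$$
lifts the flow to $Q$, and the lift commutes with $G$. Let $\hat\xi$ be its generator. The solder form and the connection form of $\nabla$ give a parallelism
$$\kappa\colon TQ\to V=\RR^m\oplus\mathfrak g.$$
Since $e^{-tA_0}$ is scalar on each eigenspace, $\hat\phi_t$ preserves the connection form and multiplies the solder form by $e^{tA_0}$. A basis of $V$ respecting these decompositions therefore gives a global frame $\{e_i\}$ on $Q$ with
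\begin{equation}\label{eq:weights}
[\hat\xi,e_i]=-\mu_ie_i.
\end{equation}
The nonzero constants $\mu_i$ are the nonzero eigenvalues of $A$, with their multiplicities. We give $Q$ the $G$-invariant metric defined by $\kappa$ and a $G$-invariant inner product on $V$.

\section{Bundles of Homogeneous Flows}\label{sec:bundles}

Let $H$ be a simply connected Lie group, $\Gamma$ a cocompact discrete subgroup, and $X$ an element of the Lie algebra $\fh$. We call $\Gamma h\mapsto\Gamma h\exp(tX)$ a \emph{diagonalizable homogeneous flow} if $\ad X$ is diagonalizable over $\RR$. We regard $\fh$ as a space of vector fields on $\Gamma\backslash H$.

\begin{defn}\label{def:model}
A flow on $M$ is {\bf modelled on} the diagonalizable homogeneous flow $(\Gamma\backslash H,X)$ if there exist
\begin{enumerate}
\item a principal bundle $Q\to M$ with compact group $G$, and a lift of the flow to $Q$ commuting with $G$;
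\item a fibre bundle $p\colon Q\to W$ with local trivializations $U\times\Gamma\backslash H$ in which the lifted flow is $(w,\Gamma h)\mapsto(w,\Gamma h\exp(tX))$.
\end{enumerate}
\end{defn}

We will show that the frame bundle of Section~\ref{sec:adapted} has this form. Let $\cI$ be the ring of smooth first integrals of $\hat\xi$, and let $\cA$ be the $\cI$-module spanned by the $e_i$. The basic observation is that, on a compact invariant set,
\begin{equation}\label{eq:vanish}
\hat\xi u=cu\ \text{ with }\ c\in\RR\setminus\{0\}\quad\text{implies}\quad u=0,
\end{equation}
because $u\circ\hat\phi_t=e^{ct}u$ is bounded.

\begin{lem}\label{lem:algebra}
\begin{enumerate}
\item We have $e_i\cI\subset\cI$, and $e_i\cI=0$ if $\mu_i\ne0$.
\item $\cA$ is the sum of the real eigenspaces of $\ad\hat\xi$ on vector fields. In particular, it is a $G$-invariant Lie algebra containing $\hat\xi$.
\item Invariant forms on $Q$ have coefficients in $\cI$ in the frame $\{e_i\}$.
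\end{enumerate}
\end{lem}

\begin{proof}
If $u\in\cI$, then $\hat\xi(e_iu)=-\mu_ie_iu$. If $Y=\sum y_ie_i$ and $[\hat\xi,Y]=-\mu Y$, then $\hat\xi y_i=(\mu_i-\mu)y_i$. The value of an invariant form on $e_{i_1},\dots,e_{i_k}$ satisfies a similar equation with constant $-\sum\mu_{i_j}$. Apply \eqref{eq:vanish} in each case.
\end{proof}

The construction of the fibration below follows Molino's treatment of transversally parallelizable foliations \cite{Mo}.

\begin{thm}\label{thm:bundle}
A flow on $M$ has an adapted metric if and only if it is modelled on a diagonalizable homogeneous flow. The model can be chosen to have no nonconstant smooth first integrals.
\end{thm}

\begin{proof}
Suppose that there is an adapted metric. The flow $\psi^i_s$ of $e_i$ preserves $\cI$: it commutes with $\hat\phi_t$ if $\mu_i=0$, and it fixes each element of $\cI$ otherwise. These flows generate a transitive group on the connected manifold $Q$. Hence the dimension $r$ of $\{d_qu\mid u\in\cI\}$ does not depend on $q$, and the equations $du=0$, $u\in\cI$, define a foliation of codimension $r$. A common level set of all the functions in $\cI$ is compact and coincides, near each of its points, with a plaque. So all leaves are compact submanifolds.

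Fix a leaf $F$ and $q\in F$. After renumbering the frame, we can choose $u_1,\dots,u_r\in\cI$ so that the matrix $(e_iu_j)_{i,j\le r}$ is invertible at $q$. By Lemma~\ref{lem:algebra}, this matrix is constant on $F$ and $\mu_1=\dots=\mu_r=0$. For a small ball $U\subset\RR^r$, the map
$$U\times F\to Q,\qquad (s,y)\mapsto\psi^1_{s_1}\cdots\psi^r_{s_r}(y),$$
is therefore an open embedding. It sends each $\{s\}\times F$ onto a leaf and commutes with the flow. These tubes form neighbourhood bases of the leaves. Thus the leaf space $W$ is a compact connected manifold, and $p\colon Q\to W$ is a locally trivial bundle of flows with $\cI=C^\infty(W)$. A smooth first integral on $F$ extends to $Q$ by means of a bump function on $U$, so it is constant.

A constant combination of the $e_i$ that is tangent to $F$ at $q$ is tangent to $F$ everywhere, by Lemma~\ref{lem:algebra}(1). The restrictions of these fields trivialize $TF$. By Lemma~\ref{lem:algebra}(2), they form a Lie algebra $\fh$ containing $X=\hat\xi|_F$. Since $F$ is compact and connected, integration gives $F=\Gamma\backslash H$. Finally, $\ad X$ is diagonalizable by \eqref{eq:weights}.

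Conversely, suppose that the flow is modelled on $(\Gamma\backslash H,X)$. Let $\hat E_\mu\subset TQ$ consist of the vectors $v$ for which $e^{-\mu t}|d\hat\phi_t(v)|$ is bounded on $\RR$. In a trivialization, this is the $(-\mu)$-eigenspace of $\ad X$, with $TU$ added when $\mu=0$. So the $\hat E_\mu$ form a smooth $G$-invariant splitting. Each trivialization carries a product metric adapted to it. Patch these metrics by a partition of unity on $W$ and average over $G$; the result is still adapted. The $G$-orbits are tangent to $\hat E_0$, so the quotient metric on $M$ is adapted.
\end{proof}

\begin{rem}\label{rem:local}
In a trivialization, the fields $\partial/\partial s_i$ and an eigenbasis of $\fh$ form a frame of eigenfields of $\ad\hat\xi$. By the proof of Lemma~\ref{lem:algebra}, its transition matrix to $\{e_i\}$ is constant on the fibres of $p$. So over $U$ the elements of $\cA$ have the form
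$$\sum a_i(s)\frac{\partial}{\partial s_i}+Y(s),\qquad Y\colon U\to\fh.$$
Those tangent to the fibres are the sections of a locally trivial bundle of Lie algebras $\fh_w\subset V$, $w\in W$, with distinguished element $X$. The group $G$ acts on this bundle by isometric automorphisms preserving $X$. Each $\fh_w$ contains all the $e_i$ with $\mu_i\neq0$.
\end{rem}

\section{Solvability}\label{sec:solv}

In Theorem~\ref{thm:bundle}, $H$ may be simple, as it is for the geodesic flow of a hyperbolic surface. We now show that a cosymplectic structure forces $H$ to be solvable. As in \cite{BL}, the idea is that a semisimple part would make a volume form exact. In our situation $\omega$ can be degenerate on every fibre of $p$, so the argument must be carried out on all of $M$.

We first need some algebra; see \cite{Bou} for the standard facts. Let $\fh$ be a real Lie algebra with radical $\fr$, and put $\fl=\fh/\fr$ and $\fm=[\fh,\fh]\cap\fr$. The ideal $\fm$ acts nilpotently in every finite-dimensional representation of $\fh$. Fix $\bar X\in\fl$ with $\ad\bar X$ diagonalizable over $\RR$. A \emph{Levi lift} is an element $\sigma(\bar X)$, where $\sigma\colon\fl\to\fh$ is a homomorphism splitting the projection. Since $\fl$ is semisimple, Levi lifts are diagonalizable over $\RR$ in every finite-dimensional representation.

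\begin{lem}\label{lem:levi}
Each $Y\in[\fh,\fh]$ projecting to $\bar X$ commutes with exactly one Levi lift. This lift equals $\sigma_Y(\bar X)$ for a splitting $\sigma_Y$ depending smoothly on $Y$.
\end{lem}

\begin{proof}
If $Z$ is such a lift, then $Y-Z\in\fm$. In a faithful representation, $Z$ is therefore the semisimple part of $Y$. This proves uniqueness.

Fix a Levi lift $Z_0=\sigma_0(\bar X)$, and let $\fm=\fm_1\supset\fm_2\supset\cdots$ be the lower central series. Suppose that $Y=Z_0+y+y'$, where $y\in\fm$ commutes with $Z_0$ and $y'\in\fm_j$. This holds for $j=1$. As $\ad Z_0$ is diagonalizable, we can write $y'=y''+[Z_0,b]$, where $y'',b\in\fm_j$ depend linearly on $y'$ and $[Z_0,y'']=0$. Then
$$e^{\ad b}Y\equiv Z_0+y+y''\pmod{\fm_{j+1}}.$$
After finitely many steps we obtain an automorphism $a_Y\in\exp(\ad\fm)$, smooth in $Y$, with $[a_Y(Y),Z_0]=0$. Take $\sigma_Y=a_Y^{-1}\sigma_0$.
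\end{proof}

\begin{prop}\label{prop:radical}
Let $g$ be a critical metric on $(M,\eta,\omega)$, and let $(\Gamma\backslash H,X)$ be the model constructed in Theorem~\ref{thm:bundle}. Then $X$ lies in the radical of $\fh$.
\end{prop}

\begin{proof}
Assume that the image $\bar X$ of $X$ in $\fl$ is not zero. We identify forms on $M$ with their pullbacks to $Q$.

\emph{Step 1: a vector field without zeros.} For $w\in W$, let $Y_w$ be the shortest element of $[\fh_w,\fh_w]$ that is congruent to $X$ modulo the radical. Let $Z_w$ be the Levi lift commuting with $Y_w$. By Remark~\ref{rem:local} and Lemma~\ref{lem:levi}, this defines a smooth $G$-invariant field $Z\in\cA$, tangent to the fibres of $p$. It descends to a field on $M$, which we also call $Z$. The form $\eta$ is closed and its coefficients are constant on each fibre. So it vanishes on $[\fh_w,\fh_w]$, and
\begin{equation}\label{eq:etaZ}
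\eta(Z)=0.
\end{equation}

Suppose that $Z$ has a zero on $M$. Then $Z_w\in\mathfrak g\subset V$ for some $w$, so on the fibre over $w$ the flow of $Z$ is given by elements of $G$. These are isometries, so $\ad Z_w$ is skew on $\fh_w$. It is also diagonalizable over $\RR$, hence zero. This contradicts $\bar X\neq0$.

\emph{Step 2: averaging.} Over a trivializing set $U$, the splittings $\sigma_{Y_w}$ define a homomorphism $\sigma$ from $\fl$ to vector fields tangent to the fibres, with $\sigma(\bar X)=Z$. Bracketing with such a field is $\cI$-linear on $\cA$. For each $w$ we thus obtain a representation of $\fl$ on $V$, which is trivial on $V/\fh_w$. Complete reducibility gives
\begin{equation}\label{eq:split}
V=\fh_w+V^{\fl}.
\end{equation}
Moreover, $L_Z$ is diagonalizable over $\RR$ on $V$, and its eigenvalues do not depend on $w$, because Levi lifts are conjugate. Hence there is a polynomial $P$ with $P(0)=1$ such that $L_ZP(L_Z)$ annihilates all forms with coefficients in $\cI$. On $M$, put
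$$\omega'=P(L_Z)\,\omega,\qquad \beta=P(L_Z)\left(\frac{g(Z,\cdot)}{g(Z,Z)}\right).$$
By Cartan's formula, $\omega'$ is closed and cohomologous to $\omega$. We also have
\begin{equation}\label{eq:avg}
L_Z\omega'=0,\qquad L_Z\beta=0,\qquad\beta(Z)=1.
\end{equation}

\emph{Step 3: a Hamiltonian.} By Whitehead's lemmas, for each $w\in U$ there is a unique $\alpha_w\in\fl^*$ such that
$$\omega'(\sigma a,\sigma a')=\alpha_w([a,a'])\qquad\text{for all }a,a'\in\fl.$$
Set $u(w)=\alpha_w(\bar X)$. We claim that $u$ does not depend on $\sigma$. Let $\fh_w'=\fh_w\oplus\RR$ be the central extension defined by the cocycle $\omega'$. The map $a\mapsto(\sigma a,\alpha_w(a))$ is a homomorphism, so $Z'=(Z_w,u(w))$ is a Levi lift in $\fh_w'$. Another splitting through $Z_w$ gives a Levi lift commuting with $Z'$, and the two are equal by Lemma~\ref{lem:levi}. Thus $u$ is a well-defined $G$-invariant element of $\cI$, and so a smooth function on $M$.

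We now check, using \eqref{eq:split}, that
\begin{equation}\label{eq:ham}
\imath_Z\omega'=du.
\end{equation}
Let $b\in\fh_w$ be an eigenvector of $\ad Z_w$. Then $du(b)=0$. If the eigenvalue is nonzero, $L_Z\omega'=0$ gives $\omega'(Z,b)=0$. If it is zero, then $[Z',(b,0)]=(0,\omega'(Z,b))$ lies in both the image and the kernel of the diagonalizable map $\ad Z'$, so again $\omega'(Z,b)=0$.

Next let $b\in V^\fl$, viewed as a vector field on $Q$. Along the fibre over $w$, all brackets $[\sigma a,b]$ vanish. The equation $d\omega'(b,\sigma a,\sigma a')=0$ therefore reduces there to
$$b\big(\alpha([a,a'])\big)=\omega'(\sigma[a,a'],b).$$
Since $\bar X$ is a sum of brackets, $du(b)=\omega'(Z,b)$. This proves \eqref{eq:ham}.

\emph{Step 4: the contradiction.} The last step is the usual localization argument for a field without zeros. Let $\omega''=\omega'+d(u\beta)$. By \eqref{eq:avg}, \eqref{eq:ham} and $Zu=0$,
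$$\imath_Z\omega''=du+L_Z(u\beta)-du=0.$$
With \eqref{eq:etaZ}, this shows that the nowhere zero field $Z$ annihilates the top form $\eta\wedge(\omega'')^n$. That form is therefore zero. But it is cohomologous to the volume form $\eta\wedge\omega^n$.
\end{proof}

We need one classical result about discrete subgroups.

\begin{thm}[Auslander; {\cite[Theorem 8.24]{Ra}}]\label{thm:aus}
Let $R$ be a closed, connected, solvable, normal subgroup of a Lie group $H$, and let $\Gamma\subset H$ be discrete. Then the closure of the image of $\Gamma$ in $H/R$ has solvable identity component.
\end{thm}

We can now prove the structure theorem.

\begin{thm}\label{thm:main}
For a compact connected cosymplectic manifold $(M^{2n+1},\eta,\omega)$, the following are equivalent:
\begin{enumerate}
\item there is a critical metric;
\item the Chern--Hamilton energy attains its infimum;
\item the Reeb flow is modelled on a diagonalizable homogeneous flow $(\Gamma\backslash H,X)$ with $H$ solvable.
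\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:adapted} and Theorem~\ref{thm:bundle} give everything except the solvability of $H$ in the implication from (1) to (3). Let $R$ be the radical of $H$, and let $H_1$ be the closure of the subgroup $\Gamma R$. By Proposition~\ref{prop:radical}, $\exp(tX)$ lies in the normal subgroup $R$, so it acts trivially on $H_1\backslash H$. Every smooth function on $H_1\backslash H$ is thus a first integral of the model, and so is constant. Hence $H_1=H$. By Theorem~\ref{thm:aus}, the connected semisimple group $H/R$ is solvable, so it is trivial.
\end{proof}

\section{Automorphisms and Mapping Tori}\label{sec:aut}

In this section and the next, unless stated otherwise, $g$ is critical and $(\Gamma\backslash H,X)$ is the solvable model constructed above. Let $\pi=\pi_1(M)$ act on the universal cover $\widetilde M$. The following action takes the place of the torus in \cite{BO}.

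\begin{thm}\label{thm:action}
There is an action $\rho$ of $H$ on $\widetilde M$, with discrete central kernel, that preserves $\eta$, $\omega$ and $g$. The field $\xi$ and the image of $A$ are tangent to its orbits. The group $\pi$ normalizes $\rho(H)$, and $\rho^{-1}(\pi)=\Gamma$.
\end{thm}

\begin{proof}
Let $\mathcal H$ be the sheaf of local vector fields on $Q$ that are tangent to the fibres of $p$ and commute with every $e_i$. It is $G$-invariant, and a germ of $\mathcal H$ is determined by its value. By Remark~\ref{rem:local}, in a trivialization $\mathcal H$ contains the right-invariant fields of $H$, so it consists of exactly these. In particular, it is locally constant.

A germ of $\mathcal H$ preserves $\kappa$. It therefore projects to a local Killing field of $M$, and it is the natural lift of that field to frames. By $G$-invariance, the whole natural lift is a section of $\mathcal H$. So $\mathcal H$ is the lift of a locally constant sheaf of Killing fields on $M$. These fields preserve $\eta$ and $\omega$ by Lemma~\ref{lem:algebra}(3). On $\widetilde M$ they form a $\pi$-invariant Lie algebra of global Killing fields, which are complete. Integration gives $\rho$. Its kernel is discrete and normal, hence central. The tangency statement follows from Remark~\ref{rem:local}.

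Finally, let $\tilde q$ be a frame of $\widetilde M$ over the base point of $\Gamma\backslash H\subset Q$. Then $\rho(h)\tilde q$ lies over $\Gamma h$. So $h\in\Gamma$ if and only if $\rho(h)\tilde q\in\pi\tilde q$. Since an isometry is determined by the image of one frame, this means that $\rho(h)\in\pi$.
\end{proof}

\begin{rem}
If $A$ is invertible on $\ker\eta$, then $H$ is transitive on $\widetilde M$. This is what happens in the second case of Theorem~\ref{thm:dim3}.
\end{rem}

Let $N$ be the nilradical of $H$, with Lie algebra $\fn\supset[\fh,\fh]$. By a theorem of Mostow \cite[Chapter III]{Ra}, $\Gamma_N=\Gamma\cap N$ is a lattice in $N$, and $\Gamma/\Gamma_N$ is a lattice in the vector group $H/N$. The group $\pi$ acts on $H$ by automorphisms preserving $\Gamma$ and $N$. We obtain normal subgroups
$$\Lambda_0=\rho(\Gamma_N)\ \subset\ \Pi=\rho(\Gamma)\ \subset\ \pi.$$
Here $\Lambda_0$ is finitely generated and nilpotent, $\Pi/\Lambda_0$ is abelian, and $\Pi$ is the image of the fundamental group of a fibre of $p$.

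\begin{lem}\label{lem:forms}
Every class in $H^1(M;\RR)$ contains a form $\theta$ with $\theta(\xi)$ constant. The constant is zero if the class vanishes on $\Pi$.
\end{lem}

\begin{proof}
We first extend an arbitrary homomorphism $\chi\colon\Gamma\to\RR$ to $H$. By Malcev's theorem, its restriction to $\Gamma_N$ extends uniquely to $\chi_N\colon N\to\RR$. The differential $\ell\in\fn^*$ is then $\Ad(\Gamma)$-invariant. If $v\in\fn$ and $[X,v]=cv$, the function $f(\Gamma h)=\ell(\Ad(h)v)$ satisfies $Xf=cf$. It is zero or a first integral, so it is constant. Thus $\ell$ is $\Ad(H)$-invariant.

It follows that $H/\ker\chi_N$ is a central extension of $H/N$. Its commutator is a bilinear form on $H/N$. This form vanishes on the lattice $\Gamma/\Gamma_N$, because $\chi$ kills commutators. So $H/\ker\chi_N$ is a vector group, and $\chi_N$ extends to $H$. The extension differs from $\chi$ by a homomorphism on $\Gamma/\Gamma_N$, and this too extends.

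Now let $\theta_0$ be a closed $1$-form on $M$. By the above, on each fibre of $p$ it is cohomologous to a unique closed left-invariant form. So there is a unique function $f$ on $Q$, with mean zero on each fibre, such that $\theta=\theta_0-df$ is left-invariant on each fibre. In a trivialization over a ball, this left-invariant form is the same on all fibres. Hence $f$ is smooth and $\theta(\hat\xi)$ is constant. By uniqueness $f$ is $G$-invariant, so it descends to $M$. If $[\theta_0]$ vanishes on $\Pi$, the left-invariant form is zero.
\end{proof}

Note that $\theta\wedge\omega^n=\theta(\xi)\,\eta\wedge\omega^n$ for every $1$-form $\theta$. So the constant in Lemma~\ref{lem:forms} is
$$\langle[\theta]\rangle:=\frac{\int_M\theta\wedge\omega^n}{\int_M\eta\wedge\omega^n}.$$
We obtain an extension of Li's mapping torus theorem. No rationality of $\eta$ is assumed.

\begin{thm}\label{thm:maptor}
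If $(M,\eta,\omega)$ has a critical metric, then $M$ is the mapping torus $K_\varphi$ of a symplectomorphism of $(K,\omega|_K)$, and the Reeb flow is its suspension with constant return time.
\end{thm}

\begin{proof}
Since $\langle[\eta]\rangle=1$, there is a primitive integral class with $c=\langle[\theta]\rangle>0$. Choose $\theta$ with $\theta(\xi)=c$. It defines a fibration $M\to\RR/\ZZ$ whose fibre $K$ is transverse to $\ker\omega$. The return map is $\varphi=\phi_{1/c}|_K$.
\end{proof}

\section{Fundamental Groups and Ricci Curvature}\label{sec:fund}

\subsection{The critical energy}
A finite-dimensional real representation $T$ of $\pi$ defines a class $\chi_T=\log|\det|\in H^1(M;\RR)$. If $T$ is irreducible, call $\langle\chi_T\rangle/\dim T$ its \emph{exponent}. Let $\Lambda$ be a finitely generated nilpotent normal subgroup of $\pi$. Then $\pi$ acts on the real Malcev Lie algebra of $\Lambda$. Let $\operatorname{Spec}(\Lambda)$ be the multiset of nonzero exponents of its composition factors $T$, each repeated $\dim T$ times.

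\begin{thm}\label{thm:spec}
For a critical metric, the nonzero eigenvalues of $A$, with multiplicities, form $\operatorname{Spec}(\Lambda_0)$. Moreover, $\operatorname{Spec}(\Lambda)\subset\operatorname{Spec}(\Lambda_0)$ for every finitely generated nilpotent normal subgroup $\Lambda$ of $\pi$. Consequently,
$$\cE(g)=4\Big(\int_M\eta\wedge\omega^n\Big)\max_\Lambda\sum_{\mu\in\operatorname{Spec}(\Lambda)}\mu^2.$$
\end{thm}

\begin{proof}
View $\fh$ as the algebra of Killing fields of Theorem~\ref{thm:action}. Given $x\in\widetilde M$, evaluate the natural lifts of these fields at a frame over $x$. This identifies $\fh$ with some $\fh_w$; in a suitable trivialization, at the point $(w,\Gamma h)$, the identification is $\Ad(h^{-1})$. Pulling back the norm and the element $X$, we get a norm $|\cdot|_x$ on $\fh$ and an element $X_x\in\fh$. Both are independent of the frame and are $\pi$-equivariant. Locally $X_x=\Ad(h)X$. Hence the class of $X_x$ in $\fh/\fn$ is constant, so it is fixed by $\pi$. Furthermore,
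\begin{equation}\label{eq:norm}
|v|_{\phi_tx}=\big|e^{-t\ad X_x}v\big|_x.
\end{equation}

Let $\fn_j$ be the lower central series of $\fn$. On $\fn_j/\fn_{j+1}$, the map $\ad X_x$ does not depend on $x$ and commutes with $\pi$. Let $T$ be a composition factor of its $c$-eigenspace. Let $\nu(x)$ be the logarithm of the induced norm, at $x$, of a fixed generator of $\bigwedge^{\dim T}T$. By equivariance and \eqref{eq:norm},
$$\nu(\gamma x)=\nu(x)-\chi_T(\gamma),\qquad \xi\nu=-c\dim T.$$
So $-d\nu$ descends to $M$ and represents $\chi_T$, and the exponent of $T$ is $c$.

All nonzero eigenspaces of $\ad X$ lie in $\fn$. By \eqref{eq:weights} and Remark~\ref{rem:local}, the corresponding eigenvalues are the nonzero eigenvalues of $-A$. These agree with those of $A$, since $AJ=-JA$. The Malcev algebra of $\Lambda_0$ is the quotient of $\fn$ by the span of $\log(N\cap\ker\rho)$. This span is central in $\fh$, so it carries only zero exponents. The first statement follows.

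For the second, filter $\Lambda$ by $\Lambda\supset\Lambda\cap\Pi\supset\Lambda\cap\Lambda_0$. The group $\Pi$ acts trivially on the two successive quotients, so their exponents vanish by Lemma~\ref{lem:forms}. Malcev completion is exact, so
$$\operatorname{Spec}(\Lambda)=\operatorname{Spec}(\Lambda\cap\Lambda_0)\subset\operatorname{Spec}(\Lambda_0).\qedhere$$
\end{proof}

\begin{cor}\label{cor:killing}
Suppose that $\pi_1(M)$ is virtually nilpotent, or that all of its finitely generated nilpotent normal subgroups are virtually cyclic. Then every critical metric on $M$ is K-cosymplectic.
\end{cor}

\begin{proof}
In either case, for each $\Lambda$, a finite index subgroup of $\pi$ acts unipotently on the Malcev algebra. So all exponents vanish.
\end{proof}

\subsection{Einstein metrics}
The cosymplectic Goldberg conjecture states that a compatible Einstein metric on a compact cosymplectic manifold is co-K\"ahler. It is known when $\xi$ is Killing \cite{CP} and when the $*$-scalar curvature is nonnegative \cite{CF}, and it fails without compactness \cite{CF}. We add the case of K\"ahler leaves; the general case remains open. Once Theorem~\ref{thm:action} is available, the next proposition follows from a maximum principle of the kind used by Rong \cite{Ro}.

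\begin{prop}\label{prop:ricci}
The Ricci tensor of a critical metric is not everywhere negative definite.
\end{prop}

\begin{proof}
The centre $\mathfrak z$ of $\fn$ is nonzero. The group $\pi$ preserves the lattice $\Gamma\cap\exp\mathfrak z$, so it acts on $\mathfrak z$ with determinant $\pm1$. Take a basis $\zeta_1,\dots,\zeta_k$ of $\mathfrak z$, viewed as commuting Killing fields on $\widetilde M$, and put $g_{ij}=g(\zeta_i,\zeta_j)$. Then $f=\det(g_{ij})$ descends to $M$.

We claim that $f\not\equiv0$. Otherwise, after renumbering, there is an open set on which $\zeta_k=\sum_{i\le l}a_i\zeta_i$, with $l<k$ and $\zeta_1,\dots,\zeta_l$ pointwise independent. Commutation gives $\zeta_ja_i=0$. Contracting $L_{\zeta_k}g=0$ with $\zeta_j$ then gives $\sum_{i\le l} g_{ij}\,da_i=0$. So the $a_i$ are locally constant, and a nonzero Killing field vanishes on an open set, which is impossible.

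Consider a maximum point of $f$. By a constant change of basis, make the $\zeta_i$ orthonormal there. We have $\operatorname{grad}g_{ij}=-2\nabla^g_{\zeta_j}\zeta_i$, where $\nabla^g$ is the Levi-Civita connection, and this vector is orthogonal to all the $\zeta$'s. Since $\nabla^g\zeta_i$ is skew, it follows that $|\nabla^g\zeta_i|^2\ge2\sum_j|\nabla^g_{\zeta_j}\zeta_i|^2$. Bochner's formula now gives, at this point,
\begin{align*}
0\ge\tfrac12\Delta\log f&=\sum_i\big(|\nabla^g\zeta_i|^2-\Ric(\zeta_i,\zeta_i)\big)-2\sum_{i,j}|\nabla^g_{\zeta_j}\zeta_i|^2\\
&\ge-\sum_i\Ric(\zeta_i,\zeta_i).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:goldberg}
Let $g$ be a compatible Einstein metric on a compact cosymplectic manifold. Suppose that the leaves of $\ker\eta$ are K\"ahler or, more generally, that their Ricci tensors are $J$-invariant. Then $g$ is co-K\"ahler and Ricci-flat.
\end{thm}

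\begin{proof}
Locally $g=dt^2+g_t$ with $\xi=\partial/\partial t$. The leaves have shape operator $A$, which is traceless. Let $\lambda$ be the Einstein constant and $R^{\mathcal F}$ the Ricci operator of the leaves. The Gauss and Riccati equations give
$$\lambda=-\tr(A^2),\qquad L_\xi A=R^{\mathcal F}-\lambda I\quad\text{on }\ker\eta.$$
In the second equation, the right side commutes with $J$, while the left side anticommutes with $J$ by Lemma~\ref{lem:EL}. So both vanish, and $g$ is critical. Proposition~\ref{prop:ricci} and the first equation force $\lambda=0$ and $A=0$. Then $M\times S^1$ is a compact Ricci-flat almost K\"ahler manifold. Sekigawa \cite{Se} proved that compact almost K\"ahler Einstein manifolds of nonnegative scalar curvature are K\"ahler. Hence $J$ is parallel.
\end{proof}

\section{Examples}\label{sec:ex}

Let $\varphi$ be a symplectomorphism of a compact manifold $K$. Suppose that, for some metric, $TK$ has a smooth invariant orthogonal splitting such that $d\varphi$ is a similarity of constant ratio $e^\mu$ on each summand. Rescaling the metric on that summand by $e^{2\mu t}$ gives an adapted metric on $K_\varphi$. So $K_\varphi$ has a critical metric, by Proposition~\ref{prop:adapted}.

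For instance, the suspension of a matrix in $\mathrm{Sp}(2n,\ZZ)$ acting on $T^{2n}$ has a critical metric exactly when the matrix is diagonalizable over $\mathbb C$. Indeed, a Jordan block produces vectors growing like $t^je^{\mu t}$ with $j>0$, which an adapted metric does not allow. In the next two examples,
$$C=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$

Although $H$ is solvable, $\pi$ can act on it through a large group. The form $b=x^2+y^2-3z^2$ is anisotropic over $\mathbb Q$. So a suitable finite index subgroup $\Theta\subset\mathrm{SO}(b,\ZZ)$ is the fundamental group of a closed oriented hyperbolic surface $\Sigma$. It acts on $T^6=(\RR^2\otimes\RR^3)/\ZZ^6$, preserving the symplectic form $\det\otimes\,b$ and commuting with $C\otimes I$. Let $K\to\Sigma$ be the associated flat torus bundle, with the sum of the symplectic forms of base and fibre. Let $\varphi$ act by $C\otimes I$ on each fibre. The horizontal bundle and the two vertical eigenbundles give the required splitting. Thus the $9$-manifold $K_\varphi$ has a critical metric with $A$ of rank six, and its fundamental group is $\ZZ^6\rtimes(\Theta\times\ZZ)$.\\

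The orbits of $H$ can change dimension, which is why Definition~\ref{def:model} involves a principal bundle. Give $\RR^2\times\RR$ the Heisenberg product
$$(v,s)(v',s')=(v+v',\,s+s'+\det(v,v')),$$
and let $P$ be its quotient by $\ZZ^3$. This is a circle bundle over $T^2$ with connection form $\alpha=ds-x\,dy+y\,dx$. Collapse the circles over the endpoints of $P\times[1,2]$. The result is an $S^2$-bundle $K\to T^2$ with symplectic form $d(z\alpha)$, where $z\in[1,2]$. The map $(v,s)\mapsto(Cv,s)$ preserves $\alpha$ and induces a symplectomorphism $\varphi$ of $K$. It is isometric on the round fibres and stretches the horizontal lifts of the eigenlines of $C$ at constant rates. So $K_\varphi$ has a critical metric. The function $z$ is a first integral, and the two horizontal line fields generate $TP$ under brackets. Hence the orbits of $H$ project onto the levels of $z$ in $K_\varphi$. These have dimension four for $1<z<2$ and dimension three at the endpoints.\\

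Finally, let $K$ be simply connected, and let $\varphi$ have infinite order on $H^*(K;\RR)$. A smooth quartic surface with a monodromy transformation of infinite order on $H^2$ is an example. Then \emph{no} cosymplectic structure on $M=K_\varphi$ has a critical metric. Indeed, $\pi=\ZZ$, so such a metric would be K-cosymplectic by Corollary~\ref{cor:killing}. The return map of Theorem~\ref{thm:maptor} would preserve the transverse metric, so a power of it would be isotopic to the identity. But then $\pi$ would act on $H^*(\widetilde M;\RR)=H^*(K;\RR)$ through a finite group.

\end{document}
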